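\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Var{\operatorname{Var}}
\newcommand\esp{\mathbb E}
\newcommand\mbf{\mathbf}
\newcommand\mcal{\mathcal}
\newcommand\HS{\mathrm{HS}}

\title{A short proof of second-order freeness over the diagonal for complex Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Male proved that complex Wigner matrices with null pseudo-variance, together with deterministic matrices whose polynomials have asymptotically scalar diagonals, have Gaussian fluctuations ruled by second-order freeness over the diagonal. We give a short self-contained proof. Resampling part of the entries reduces the central limit theorem to a law of large numbers, and expresses the covariance through cyclic gradients. The rules of second-order freeness then follow from rules of differentiation. The proof does not need permutation invariance, and it gives the Leibniz rule for all $\Delta$-polynomials.
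\end{abstract}

Primary 15B52, 46L54; secondary 60F05. Keywords: Wigner Matrices, Second-Order Freeness, Cyclic Gradient, Stein's Method

\tableofcontents

\section*{Introduction}

\begin{definition}
A \emph{Wigner matrix} is a Hermitian matrix $X_N=(\xi_{ij}/\sqrt N)$, where the $\xi_{ij}$, $i\le j$, are independent and centered, with all moments finite. The diagonal ones share one real law, the others share one complex law, and these two laws do not depend on $N$. The \emph{pseudo-variance} of $X_N$ is $\esp[\xi_{12}^2]$.
\end{definition}

Independent Wigner matrices $\mbf X_N$ and deterministic matrices $\mbf Y_N$ are asymptotically free \cite{Voi91,Dyk93,AGZ10}, which determines the limit of their normalized traces. The next order is the process
\begin{equation}\label{ZN}
Z_N(p)=\Tr p(\mbf X_N,\mbf Y_N)-\esp\big[\Tr p(\mbf X_N,\mbf Y_N)\big].
\end{equation}
For GUE matrices, its limit is described by the second-order freeness of Mingo and Speicher \cite{MS06}. For other entries the fourth moment matters \cite{KKP96}, and so do the diagonals of the polynomials in $\mbf Y_N$, as shown by Male, Mingo, P\'ech\'e and Speicher \cite{MMPS}. Male \cite{Mal21} therefore allowed $p$ to involve the projection $\Delta$ onto the diagonal. His main result \cite[Theorem 2.11]{Mal21} says that, under the hypotheses recalled in Section \ref{Sec:Statements}, the enlarged process has a Gaussian limit whose covariance obeys three rules, together called \emph{second-order $\Delta$-freeness}.

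The proof in \cite{Mal21} expands traces over quotients of graphs. It relies on asymptotic traffic independence \cite{Mal11}, on the bounds for graph sums of \cite{MS12}, and on \cite{MMPS} for Gaussianity and for the classification of the leading graphs. Each of the three rules then needs its own analysis of those graphs.

We prove the theorem without any of these tools, in three steps.
\begin{enumerate}
\item We compute how a polynomial changes when one entry of a Wigner matrix is set to zero. This gives the first-order limit of $(\mbf X_N,\tilde{\mbf X}_N,\mbf Y_N)$, where $\tilde{\mbf X}_N$ keeps each entry of $\mbf X_N$ with probability $t$ and resamples the others.
\item The same computation, inserted in an elementary covariance identity, shows that \eqref{ZN} is asymptotically Gaussian. The covariance is an integral over $t$ of first-order moments of gradients, see \eqref{Cov}.
\item The three rules are read off this formula. Orthogonality is ordinary freeness, the Mingo--Speicher formula is the integral of a derivative, and the Leibniz rule is that of the gradient.
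\end{enumerate}
Besides classical inequalities, we only use the textbook facts on free semicircular families recalled in Section \ref{Sec:Prelim}. Two restrictions disappear along the way. One is permutation invariance, which \cite{MMPS,Mal21} assume and regard as technical. The other is the limitation of the Leibniz rule to a subspace, which the last remark of \cite{Mal21} expects to be unnecessary.

Several ingredients come from elsewhere. The covariance identity and its use in Stein's method are due to Chatterjee \cite{Cha08}, who applied a Gaussian version to random matrices in \cite{Cha09}. For Gaussian matrices and matrix models, covariances are expressed through noncommutative derivatives in \cite{Cab01,Gui02,GMS07}; see also the interpolation formula for the semicircle law in \cite{HP13}. Expansions in a single entry are classical \cite{KKP96}, and so are the derivation of freeness from the Schwinger--Dyson equation \cite[Section 5.4]{AGZ10} and the differential equation for the characteristic function \cite{LP09}. Our contribution is to combine them for polynomials involving $\Delta$, and to deduce the three rules from the resulting formula.

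\section{Preliminaries}\label{Sec:Prelim}

We write $\tr=\frac1N\Tr$, and $\Delta(A)$ for the diagonal part of a matrix $A$. The self-adjoint letters $\mbf x$ stand for the matrices $\mbf X_N$. The letters $\mbf y$ stand for $\mbf Y_N$, which we take closed under adjoints. Each assertion below involves finitely many letters, so we may assume that $\mbf x$ is finite.

\begin{definition}[\cite{Mal21}]
The \emph{$\Delta$-monomials} are the expressions built from $1$ and the letters by products and by the bracket $m\mapsto\Delta(m)$, subject to $\Delta(1)=1$ and $\Delta(\Delta(a)b\Delta(c))=\Delta(a)\Delta(b)\Delta(c)$. They span the $^*$-algebra $\mcal A=\mathbb C\langle\mbf x,\mbf y\rangle_\Delta$ of \emph{$\Delta$-polynomials}. We set $\mcal D=\Delta(\mcal A)$. A polynomial without brackets is called \emph{ordinary}.
\end{definition}

For a $\Delta$-monomial $m$ and a letter $x$, the sum $\sum_{m=uxv}$ runs over the occurrences of $x$ in $m$ that lie outside all brackets. It is extended linearly in $m$.

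\begin{definition}
For $x\in\mbf x$, define $D_x(p;w)$, bilinear in $p,w\in\mcal A$, as follows. It is $w$ if $p=x$, it is $0$ if $p$ is $1$ or another letter, and
\[
D_x(pq;w)=D_x(p;qw)+D_x(q;wp),\qquad D_x(\Delta(p);w)=D_x(p;\Delta(w)).
\]
The \emph{cyclic gradient} of $p$ is $D_xp=D_x(p;1)$.
\end{definition}

These rules respect the relations above, and $D_x(p^*)=(D_xp)^*$. Evaluate the letters at matrices, and let $p_s$ be the value of $p$ when $sH$ is added to the matrix of $x$. The product rule and the identity $\Tr[\Delta(A)B]=\Tr[A\Delta(B)]$ give, by induction on $p$,
\begin{equation}\label{Grad}
\frac{d}{ds}\Big|_{s=0}\Tr[p_s\,w]=\Tr\big[H\,D_x(p;w)\big].
\end{equation}

We use three facts of free probability, all found in \cite[Lectures 5, 8 and 11]{NS06}.
\begin{enumerate}
\item[(F1)] For a semicircular family of covariance $c$, the moment $\Phi(z_1\cdots z_n)$ is the sum, over the non-crossing pairings of $\{1,\dots,n\}$, of the product of the $c(z_i,z_j)$ over the pairs.
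\item[(F2)] Let such a family be free from a tracial family $\mbf y$. The joint distribution is tracial, and the only non-zero free cumulants involving a semicircular letter are the $c(z,z')$. Hence uncorrelated subfamilies and $\mbf y$ are all free, and for a semicircular letter $z$ and an ordinary polynomial $q$,
\begin{equation}\label{SD}
\Phi(zq)=\sum_{z'}c(z,z')\sum_{q=uz'v}\Phi(u)\Phi(v).
\end{equation}
This is the Schwinger--Dyson (SD) equation. With traciality and the distribution of $\mbf y$, it determines $\Phi$ by induction on the degree.
\item[(F3)] Given free subalgebras, a \emph{reduced word} is a product of centered elements of these subalgebras in which neighbors come from different subalgebras. Non-empty reduced words are centered, and two reduced words satisfy $\Phi\big(c_1\cdots c_n(d_1\cdots d_m)^*\big)=\mathbf 1_{n=m}\prod_k\Phi(c_kd_k^*)$.
\end{enumerate}

\section{Statements of the results}\label{Sec:Statements}

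We number the hypotheses as in \cite{Mal21}. Hypothesis (H1) there, the permutation invariance of the Wigner matrices, is never assumed here.
\begin{enumerate}
\item[(H2)] Every matrix of $\mbf X_N$ has pseudo-variance zero.
\item[(H3)] Every matrix of $\mbf Y_N$ has operator norm bounded in $N$.
\item[(H4)] For every $\Delta$-polynomial $p$ in $\mbf y$, $\tr p(\mbf Y_N)$ has a limit $\Phi(p)$.
\item[(H5)] A family satisfies (H5) if $\Phi(\Delta(a)\Delta(b))=\Phi(a)\Phi(b)$ for all $\Delta$-polynomials $a,b$ in this family.
\end{enumerate}
To the letter $x$ of a Wigner matrix $(\xi_{ij}/\sqrt N)$ we attach
\[
\sigma_x^2=\esp|\xi_{12}|^2,\qquad \eta_x=\esp[\xi_{11}^2],\qquad \kappa_x=\sigma_x^{-4}\,\esp|\xi_{12}|^4-2,
\]
with $\kappa_x=0$ if $\sigma_x=0$. The first-order statement is \cite[Theorem 2.1]{Mal21} without (H1).

\begin{theorem}\label{Th1}
Let $\mbf X_N$ be independent Wigner matrices and let $\mbf Y_N$ satisfy (H3) and (H4). For each $p\in\mcal A$, $\tr p(\mbf X_N,\mbf Y_N)$ converges to a constant $\Phi(p)$, in $L^2$ and almost surely, and
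\[
\Phi(xq)=\sigma_x^2\sum_{q=uxv}\Phi(u)\Phi(v),\qquad x\in\mbf x,\ q\in\mcal A.
\]
The family $\mbf x$ is a free semicircular system, free from $\mbf y$. If $\mbf y$ satisfies (H5), so does $(\mbf x,\mbf y)$.
\end{theorem}

For the second order, split $\mbf x$ into classes in any way, and let $(\mbf a_\ell)_{\ell\in L}$ consist of these classes and of $\mbf y$. The classes may be the single letters, or there may be one class only. Let $\mcal P_\ell$ be the algebra of ordinary polynomials in $\mbf a_\ell$.

\begin{definition}[\cite{Mal21}]\label{Def:Free}
For $n\ge2$, a tuple $(a_1,\dots,a_n)$ is \emph{cyclically alternating} if $a_i$ lies in the algebra generated by $\mbf a_{\ell_i}$ and $\mcal D$, where $\ell_1\ne\ell_2\ne\dots\ne\ell_n\ne\ell_1$. It is \emph{$\Delta$-centered} if all the $\Delta(a_i)$ vanish. The products $a_1\cdots a_n$ of the tuples having both properties span a space $E_n$. The space $E_1$ is the smallest one that contains, for each $\ell$, the algebra generated by $\mbf a_\ell$ and $\Delta(E_1)$.

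The families $\mbf a_\ell$ are \emph{second-order $\Delta$-free} for $\Phi$ and a bilinear form $\Phi^{(2)}$ if they are free, their union satisfies (H5), and the following three rules hold.
\begin{enumerate}
\item[(i)] \emph{Orthogonality.} We have $\Phi^{(2)}(a,b^*)=0$ if $a\in E_n$, $b\in E_m$ with $n\ne m$, and also if $a\in\mcal P_\ell$, $b\in\mcal P_{\ell'}$ with $\ell\ne\ell'$.
\item[(ii)] \emph{Mingo--Speicher formula.} For two cyclically alternating $\Delta$-centered tuples of length $n\geq 2$, with indices modulo $n$,
\[
\Phi^{(2)}\big(a_1\cdots a_n,(b_1\cdots b_n)^*\big)=\sum_{k=0}^{n-1}\prod_{i=1}^n\Phi(a_ib_{i+k}^*).
\]
\item[(iii)] \emph{Leibniz rule.} For $a,b,c\in E_1$,
\[
\Phi^{(2)}\big(\Delta(a)\Delta(b),c\big)=\Phi^{(2)}(a,c)\Phi(b)+\Phi(a)\Phi^{(2)}(b,c).
\]
\end{enumerate}
\end{definition}

Two notations are needed to write the covariance. First, let $\pi$ replace brackets by scalars: it is the algebra morphism from $\Delta$-polynomials to ordinary polynomials that fixes the letters and satisfies $\pi(\Delta(p))=\Phi(\pi p)$. We put
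\[
\nabla_xp=\pi(D_xp).
\]
Second, take a copy $\tilde{\mbf x}$ of the letters $\mbf x$ and write $\tilde p=p(\tilde{\mbf x},\mbf y)$. For $t\in[0,1]$, let $\Phi_t$ be the distribution under which $\mbf x\cup\tilde{\mbf x}$ is a semicircular family, free from $\mbf y$, with covariance
\begin{equation}\label{ct}
c_t(x,x)=c_t(\tilde x,\tilde x)=\sigma_x^2,\qquad c_t(x,\tilde x)=c_t(\tilde x,x)=t\sigma_x^2,
\end{equation}
and $c_t=0$ on all other pairs.

\begin{theorem}\label{Th2}
Let $\mbf X_N$ be independent Wigner matrices satisfying (H2). Let $\mbf Y_N$ satisfy (H3) and (H4), and let its limit $\mbf y$ satisfy (H5).
\begin{enumerate}
\item The process $(Z_N(p))_{p\in\mcal A}$ converges, in finite-dimensional laws and in covariance, to a centered Gaussian process $(z_p)$ with $\overline{z_p}=z_{p^*}$. The form $\Phi^{(2)}(p,q)=\esp[z_pz_q]$ is
\begin{multline}\label{Cov}
\Phi^{(2)}(p,q)=\sum_{x\in\mbf x}\Big\{\sigma_x^2\int_0^1\Phi_t\big(\nabla_xp\;\widetilde{\nabla_xq}\big)\,dt\\
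+(\eta_x-\sigma_x^2)\,\Phi(\nabla_xp)\Phi(\nabla_xq)
+\frac{\kappa_x}2\,\Phi(x\nabla_xp)\Phi(x\nabla_xq)\Big\}.
\end{multline}
\item The families $\mbf a_\ell$ are second-order $\Delta$-free. Moreover (iii) holds for all $a,b,c\in\mcal A$, and (i), (ii) remain true when the centering condition $\Delta(a_i)=0$ is weakened to $\Phi(a_i)=0$.
\end{enumerate}
\end{theorem}

The forms $\Phi$ and $\Phi^{(2)}$ inherit from finite $N$ their traciality and $\Delta$-invariance, as well as the symmetry of $\Phi^{(2)}$ and $\Phi^{(2)}(1,\cdot)=0$. So $(\mcal A,\Phi,\Phi^{(2)},\mcal D,\Delta)$ is an operator-valued second-order probability space in the sense of \cite{Mal21}, and Theorem \ref{Th2} contains \cite[Theorem 2.11]{Mal21}. With the weaker centering it also gives second-order freeness in the sense of \cite{MS06}.

\begin{example}
Since $\nabla_x(x^2)=2x$, Formula \eqref{Cov} gives $\Phi^{(2)}(x^2,x^2)=2\sigma_x^4(1+\kappa_x)=2\Var|\xi_{12}|^2$. This agrees with $\Tr X_N^2=\frac1N\sum_{i,j}|\xi_{ij}|^2$.
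\end{example}

\section{Preliminaries on $\Delta$-polynomials of Wigner matrices}\label{Sec:Tools}

Only (H3) is used in this section.

\subsection{Resampling}

Label the independent entries of $\mbf X_N$ as $\xi=(\xi_e)$, where $e=(x,i,j)$ with $x\in\mbf x$ and $i\le j$. Fix $t\in[0,1]$. Independently for each $e$, let $\tilde\xi_e$ be $\xi_e$ with probability $t$, and an independent copy of $\xi_e$ otherwise. The matrices $\tilde{\mbf X}_N$ built from $\tilde\xi$ have the law of $\mbf X_N$, and the pairs $(\xi_e,\tilde\xi_e)$ are independent. For a function $F$ of these pairs, $F^e$ is its value when $\xi_e$ and $\tilde\xi_e$ are set to zero, and
\[
\delta_eF=F-F^e .
\]

Covariances are bilinear: $\Cov(U,V)=\esp[UV]-\esp U\,\esp V$. Let $F,G$ be square integrable functions of $\xi$. In $F(\xi)$ and $G(\tilde\xi)$, replace both $\xi_e$ and $\tilde\xi_e$ by the same new copy $\zeta$ of $\xi_e$. We denote by $C_e(F,G)$ the covariance of the two results with respect to $\zeta$ alone. Clearly
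\begin{equation}\label{Ce}
C_e(F,G)=C_e(\delta_eF,\delta_eG),\qquad \esp|C_e(F,G)|\le\big(\esp|F|^2\,\esp|G|^2\big)^{1/2}.
\end{equation}
The next lemma is an integral form of \cite[Lemma 2.3]{Cha08}.

\begin{lemma}\label{Lem:Cov}
We have $\displaystyle\Cov\big(F(\xi),G(\xi)\big)=\int_0^1\sum_e\esp\,C_e(F,G)\,dt$.
\end{lemma}

\begin{proof}
Give each $e$ its own probability $t_e$. Then $\esp[F(\xi)G(\tilde\xi)]$ is affine in $t_e$. Its slope, the difference of its values at $t_e=1$ and $t_e=0$, is $\esp\,C_e(F,G)$. When all the $t_e$ move together from $0$ to $1$, this function goes from $\esp F\,\esp G$ to $\esp[F(\xi)G(\xi)]$.
\end{proof}

The lemma and \eqref{Ce} hold for any independent coordinates. Taking the pairs $(\xi_e,\tilde\xi_e)$ as coordinates and $G=\overline F$, we obtain for functions of these pairs the Efron--Stein inequality
\begin{equation}\label{ES}
\esp|F-\esp F|^2\le\sum_e\esp|\delta_eF|^2 .
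\end{equation}

\subsection{Norms}

From here to the end of Section \ref{Sec:CLT}, a $\Delta$-polynomial in $(\mbf x,\tilde{\mbf x},\mbf y)$ also denotes its value at $(\mbf X_N,\tilde{\mbf X}_N,\mbf Y_N)$. In particular $x_{ij}=\xi_{ij}/\sqrt N$ is the normalized entry. The elements of $\mbf x\cup\tilde{\mbf x}$ are the \emph{Wigner letters}.

We use the operator norm $\|A\|$, the Hilbert--Schmidt norm $\|A\|_{\HS}=(\Tr AA^*)^{1/2}$, and the norms $\|A\|_k=(\esp\tr|A|^k)^{1/k}$, $k\ge2$. The map $\Delta$ contracts all of them, being an average of conjugations by diagonal unitaries.

A closed walk that contributes to $\esp\Tr x^{2k}$ uses each of its edges at least twice, so it visits at most $k+1$ vertices. Hence $\|x\|_{2k}=O(1)$. By H\"older's inequality $\|AB\|_k\le\|A\|_{2k}\|B\|_{2k}$, we get $\|q\|_k=O(1)$ for all $\Delta$-polynomials $q$ and all $k$.

Call $q$ \emph{null} if $\|q\|_2\to0$. Since $\|q\|_k^k\le\|q\|_2\|q\|_{2k-2}^{k-1}$, a null $q$ tends to zero in every $\|\cdot\|_k$. So the null elements form a two-sided ideal, stable under $\Delta$.

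Let $\Lambda$ be the maximum of $1$, of all $|\xi_e|$ and $|\tilde\xi_e|$, and of the operator norms of the Wigner letters. As $\|x\|^{2k}\le\Tr x^{2k}$, we have $\esp\Lambda^k=O(N^2)$ for every $k$. By Jensen's inequality, $\esp\Lambda^k=O(N^\varepsilon)$ for every $k$ and every $\varepsilon>0$. We write
\[
U\prec V\quad\text{or}\quad U=O_\prec(V)\qquad\text{when}\quad |U|\le C\Lambda^CV,
\]
with a constant $C$ that depends neither on $N$ nor on the indices $e,i,j$. Thus $U\prec N^a$ implies $\esp|U|=O(N^{a+\varepsilon})$.

\subsection{Removing one entry}

\begin{lemma}\label{Lem:Entry}
Let $q$ be a $\Delta$-polynomial in $(\mbf x,\tilde{\mbf x},\mbf y)$ and let $x\in\mbf x$. Write $e$ for the label of the entries $x_{ij},x_{ji}$, and let $z$ range over $\{x,\tilde x\}$.
\begin{enumerate}
\item[(a)] $\|q\|\prec1$, $\|q^e\|\prec1$ and $\|\delta_eq\|_{\HS}\prec N^{-1/2}$.
\item[(b)] For $i\ne j$,
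\[
(\delta_eq)_{ji}=\sum_z\sum_{q=uzv}u_{jj}\,z_{ji}\,v_{ii}+r_{ji},\qquad\text{where}\quad\sum_{i\ne j}|r_{ji}|^2\prec1 .
\]
\item[(c)] We have
\begin{align*}
\delta_e\Tr q&=\frac12\sum_z\Tr\big[(\delta_ez)\big(D_zq+(D_zq)^e\big)\big]+O_\prec(N^{-3/2})\\
&=\sum_z\Tr\big[(\delta_ez)D_zq\big]+O_\prec(N^{-1}).
\end{align*}
In particular $\delta_e\Tr q\prec N^{-1/2}$ and $\sum_e|\delta_e\Tr q|^2\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $\delta_ez$ has at most two non-zero entries, each $O_\prec(N^{-1/2})$. So the bounds hold for letters. They pass to brackets, and to products by $\delta_e(pq)=(\delta_ep)q+p^e\delta_eq$.

(b) Let $q=f_1\cdots f_n$, where each $f_k$ is a letter or a bracket. Expand $q^e=\prod_k(f_k-\delta_ef_k)$. By (a), the terms with at least two differences have norm $O_\prec(N^{-1})$, and go into $r_{ji}$. What remains of $\delta_eq$ is the sum over $k$ of $u(\delta_ef_k)v$, where $u=f_1\cdots f_{k-1}$ and $v=f_{k+1}\cdots f_n$ are the same matrices for all $i,j$.

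If $f_k$ is a bracket, then $\delta_ef_k$ is diagonal. By Cauchy--Schwarz and (a),
\[
\sum_{i\ne j}\big|(u(\delta_ef_k)v)_{ji}\big|^2\prec\frac1N\sum_{i,j,h}|u_{jh}|^2|v_{hi}|^2\le\|u\|^2\|v\|^2\prec1 .
\]
If $f_k=z$, then $(u(\delta_ez)v)_{ji}=u_{jj}z_{ji}v_{ii}+u_{ji}z_{ij}v_{ji}$, and the last term satisfies $\sum_{i\ne j}|u_{ji}z_{ij}v_{ji}|^2\prec N^{-1}\|u\|_{\HS}^2\prec1$. For any other letter, $\delta_ef_k=0$.

(c) Multiply $\xi_e$ and $\tilde\xi_e$ by $s\in[0,1]$, and let $A_z(s)$ be the resulting value of $D_zq$. By \eqref{Grad}, $\delta_e\Tr q=\int_0^1g(s)\,ds$ with $g(s)=\sum_z\Tr[(\delta_ez)A_z(s)]$. Each derivative in $s$ replaces a letter by $\delta_ex$ or $\delta_e\tilde x$, so $\|A_z''(s)\|\prec N^{-1}$ and $g''(s)\prec N^{-3/2}$, uniformly in $s$. The trapezoidal rule gives the first line, and (a) gives the second. The last two bounds follow, because $\|D_zq\|\prec1$ and $\|D_zq\|_{\HS}^2\prec N$.
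\end{proof}

\section{First-order convergence: proof of Theorem \ref{Th1}}\label{Sec:First}

We prove the theorem with the resampled matrices included.

\begin{proposition}\label{Prop:First}
Assume (H3) and (H4), and fix $t$. For each $\Delta$-polynomial $q$ in $(\mbf x,\tilde{\mbf x},\mbf y)$, $\tr q$ converges in $L^2$ and almost surely to a constant $\Phi_t(q)$, which is a polynomial in $t$. This form extends the distribution $\Phi_t$ of Section \ref{Sec:Statements}, and satisfies \eqref{SD} with $c=c_t$ for all $\Delta$-polynomials $q$.

If $\mbf y$ satisfies (H5), then $\Delta(q)-\Phi_t(q)$ and $q-\pi q$ are null for all $q$, where $\pi$ is defined with $\Phi_t$.
\end{proposition}

Theorem \ref{Th1} follows by restriction to $\mcal A$. Indeed the last assertion gives $\Phi=\Phi\circ\pi$, hence (H5) for $(\mbf x,\mbf y)$. Note also that $\Phi_t(\tilde p)=\Phi(p)$ for $p\in\mcal A$, by equality in law.

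\subsection{Proof of the asymptotic SD equation}

By \eqref{ES} and Lemma \ref{Lem:Entry}(c),
\begin{equation}\label{Conc}
\esp|\tr q-\esp\tr q|^2=O(N^{-2+\varepsilon}).
\end{equation}
Let $z\in\{x,\tilde x\}$ and write $\tr(zq)=\frac1N\sum_{i,j}z_{ij}q_{ji}$. The terms $i=j$ add up to $O_\prec(N^{-1/2})$. For $i\ne j$, independence gives $\esp[z_{ij}q^e_{ji}]=0$, so we may replace $q_{ji}$ by $(\delta_eq)_{ji}$ under the expectation. We apply Lemma \ref{Lem:Entry}(b). By Cauchy--Schwarz, $\frac1N\sum_{i\ne j}|z_{ij}r_{ji}|\prec N^{-1/2}$. Therefore
\[
\esp\tr(zq)=\sum_{z'\in\{x,\tilde x\}}\ \sum_{q=uz'v}\frac1{N^2}\sum_{i\ne j}\esp\big[Nz_{ij}z'_{ji}\;u_{jj}v_{ii}\big]+o(1).
\]
The variable $Nz_{ij}z'_{ji}$ has mean $c_t(z,z')$. It is independent of $u^e_{jj}v^e_{ii}$, which differs from $u_{jj}v_{ii}$ by $O_\prec(N^{-1/2})$. So it can be replaced by its mean. Restoring the terms $i=j$ and using \eqref{Conc}, we get
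\begin{equation}\label{ASD}
\esp\tr(zq)=\sum_{z'}c_t(z,z')\sum_{q=uz'v}\esp[\tr u]\,\esp[\tr v]+o(1).
\end{equation}

Now $\esp\tr m$ converges to a polynomial in $t$ for every $\Delta$-monomial $m$, by induction on its total number of Wigner letters. If there is none, this is (H4). If $z$ occurs $k\ge1$ times, \eqref{Grad} with $H=z$ gives $k\tr m=\tr(zD_zm)$, and \eqref{ASD} leads to monomials with fewer Wigner letters. Convergence in $L^2$ and almost surely follows from \eqref{Conc} and the Borel--Cantelli lemma. The limit is tracial and satisfies \eqref{SD}, so (F2) identifies it on ordinary polynomials.

\subsection{Diagonals are asymptotically scalar}

Assume that $\mbf y$ satisfies (H5). Let $m$ be an ordinary monomial and $d=\Delta(m)-\Phi_t(m)$. Then $\Phi_t(d^*)=0$, so $\|d\|_2^2\to\Phi_t(dd^*)=\Phi_t(md^*)$. We show that $d$ is null by induction on the number of Wigner letters of $m$. If there is none, $\Phi_t(dd^*)=0$ by (H5). Otherwise $m=bzq$, with $b$ a word in $\mbf y$ and $z$ a Wigner letter, and the SD equation gives
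\[
\Phi_t(md^*)=\Phi_t(z\,qd^*b)=\sum_{z'}c_t(z,z')\sum_{q=uz'v}\Phi_t(u)\,\Phi_t\big(\Delta(bv)d^*\big).
\]
By induction the last factor equals $\Phi_t(bv)\Phi_t(d^*)=0$, as required.

The $q$ for which $q-\pi q$ is null form an algebra that contains the letters. This algebra is stable under $\Delta$, because
\[
\Delta(q)-\pi\Delta(q)=\Delta(q-\pi q)+\big(\Delta(\pi q)-\Phi_t(\pi q)\big).
\]
Hence it contains every $q$. It follows that $\pi\Delta(q)=\Phi_t(\pi q)=\Phi_t(q)$, so $\Delta(q)-\Phi_t(q)$ is null. This proves Proposition \ref{Prop:First}.\qed

\section{Second-order convergence}\label{Sec:Second}

We now work under the hypotheses of Theorem \ref{Th2}.

\subsection{The Gaussian limit and its covariance}\label{Sec:CLT}

For $p\in\mcal A$ and $x\in\mbf x$, put
\[
A=D_xp,\qquad\alpha=\Phi(A),\qquad\beta=\sum_{A=uxv}\Phi(u)\Phi(v),\qquad\hat A=A-\beta x .
\]
The SD equation gives $\Phi(xA)=\sigma_x^2\beta$ and $\Phi_t(\tilde xA)=t\sigma_x^2\beta$. For $e=(x,i,j)$, define
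\[
L_e(p)=\begin{cases}x_{ij}A^e_{ji}+x_{ji}A^e_{ij}+\beta|x_{ij}|^2&\text{if }i<j,\\ \alpha\,x_{ii}&\text{if }i=j.\end{cases}
\]
The next lemma says that $L_e(p)$ captures the dependence of $\Tr p$ on $\xi_e$.

\begin{lemma}\label{Lem:Local}
We have $\sum_{i\ne j}\esp|\hat A_{ji}-A^e_{ji}|^2=o(N)$, and
\[
\sum_e\esp|\delta_e\Tr p-L_e(p)|^2=o(1),\qquad\sum_e\esp|L_e(p)|^2=O(1).
\]
\end{lemma}

\begin{proof}
Fix $x$. For $i\ne j$, Lemma \ref{Lem:Entry}(b) gives
\[
\rho_{ji}:=\hat A_{ji}-A^e_{ji}=r_{ji}+x_{ji}\theta_{ji},\qquad\theta_{ji}=\sum_{A=uxv}\big(u_{jj}v_{ii}-\Phi(u)\Phi(v)\big).
\]
Since $\Delta(u)-\Phi(u)$ and $\Delta(v)-\Phi(v)$ tend to zero in $\|\cdot\|_8$, we have $N^{-2}\sum_{i,j}\esp|\theta_{ji}|^4\to0$. With $\sum|r_{ji}|^2\prec1$ and Cauchy--Schwarz, this yields
\begin{equation}\label{rho}
\sum_{i\ne j}\esp\big[(1+|\xi_e|^2)\,|\rho_{ji}|^2\big]=o(N),
\end{equation}
which contains the first claim. As $(\delta_eA)_{ji}=\beta x_{ji}+\rho_{ji}$, Lemma \ref{Lem:Entry}(c) gives
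\[
\delta_e\Tr p-L_e(p)=\begin{cases}\frac12(x_{ij}\rho_{ji}+x_{ji}\rho_{ij})+O_\prec(N^{-3/2})&\text{if }i<j,\\ x_{ii}(A_{ii}-\alpha)+O_\prec(N^{-1})&\text{if }i=j.\end{cases}
\]
The second claim follows from \eqref{rho} and $\|\Delta(A)-\alpha\|_4\to0$. For the third, $\esp|x_{ij}A^e_{ji}|^2=\sigma_x^2N^{-1}\esp|A^e_{ji}|^2$ by independence, and $\sum_{i\ne j}\esp|A^e_{ji}|^2\le2N\|\hat A\|_2^2+o(N)$.
\end{proof}

Let $\Gamma(p,q)$ denote the right-hand side of \eqref{Cov}.

\begin{proposition}\label{Prop:Stein}
Let $p,q\in\mcal A$ with $p=p^*$, and put $S=Z_N(p)$. If $\psi:\mathbb R\to\mathbb C$ is of class $C^2$ with $\psi'$ and $\psi''$ bounded, then
\[
\esp\big[\psi(S)Z_N(q)\big]=\Gamma(p,q)\,\esp[\psi'(S)]+o(1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Cov} and \eqref{Ce}, the left-hand side is $\int_0^1I_N(t)\,dt$, with
\[
I_N(t)=\sum_e\esp\,C_e\big(\delta_e\psi(S),\delta_e\Tr q\big).
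\]
We have $\delta_e\psi(S)=\psi'(S^e)\,\delta_e\Tr p+O(|\delta_e\Tr p|^2)$, and $\sum_e|\delta_e\Tr p|^4\prec N^{-1}$ by Lemma \ref{Lem:Entry}(c). By Lemma \ref{Lem:Local}, \eqref{Ce} and Cauchy--Schwarz, $I_N(t)$ is thus bounded uniformly in $N$ and $t$, and
\begin{equation}\label{IN}
I_N(t)=\sum_e\esp\big[\psi'(S^e)K_e\big]+o(1),\qquad K_e=C_e\big(L_e(p),L_e(q)\big).
\end{equation}

Fix $t$ and $x$, and drop the index $x$ from $\sigma,\eta,\kappa$. Let $\alpha',\beta'$ be the constants attached to $q$, and put
\[
B=\widetilde{D_xq},\qquad\hat B=B-\beta'\tilde x,\qquad M=\beta'A+\beta B,\qquad\hat M=\beta'\hat A+\beta\hat B .
\]
The quantity $K_e$ is the covariance of two explicit polynomials in one entry. For $i=j$ it is $\eta\alpha\alpha'/N$. For $i<j$, with $\mu=\esp[\xi_{12}|\xi_{12}|^2]$,
\[
K_e=\frac{\sigma^2}N\big(A^e_{ji}B^e_{ij}+A^e_{ij}B^e_{ji}\big)+\frac{\sigma^4(\kappa+1)}{N^2}\beta\beta'+\frac{\mu M^e_{ji}+\bar\mu M^e_{ij}}{N^{3/2}} .
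\]
This is the only use of (H2): it removes the products $A^e_{ji}B^e_{ji}$ and $A^e_{ij}B^e_{ij}$.

Let $\hat K_e$ be the same expression with $\hat A,\hat B,\hat M$ in place of $A^e,B^e,M^e$. The first claim of Lemma \ref{Lem:Local} also holds for $B$, by equality in law. So Cauchy--Schwarz gives $\sum_e\esp|K_e-\hat K_e|\to0$, and also $\sum_e|\hat K_e|\prec1$. Since $\psi'(S)-\psi'(S^e)\prec N^{-1/2}$, the contribution of the letter $x$ to \eqref{IN} is $\esp[\psi'(S)\sum_e\hat K_e]+o(1)$.

The terms containing $\mu$ are negligible in $\sum_e\hat K_e$, because any matrix $T$ satisfies
\[
\Big|\sum_{i<j}T_{ij}\Big|\le\tfrac12N\lceil\log_2N\rceil\,\|T\| .
\]
To see this, cut $\{1,\dots,N\}$ into two consecutive halves $I,J$. The sum over $I\times J$ has modulus at most $\sqrt{|I||J|}\,\|T\|\le N\|T\|/2$. Repeat inside each half: each of the $\lceil\log_2N\rceil$ generations contributes at most $N\|T\|/2$. Applying the bound to $\hat M$ and its transpose, we get
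\[
\sum_e\hat K_e=\eta\alpha\alpha'+\sigma^2\tr\big[\hat A\hat B-\Delta(\hat A)\Delta(\hat B)\big]+\frac{\sigma^4(\kappa+1)}2\beta\beta'+O_\prec\Big(\frac{\log N}{\sqrt N}\Big).
\]
By Proposition \ref{Prop:First}, the normalized trace converges in $L^2$ to
\[
\Phi_t(\hat A\hat B)-\alpha\alpha'=\Phi_t(AB)-t\sigma^2\beta\beta'-\alpha\alpha' .
\]
So $\sum_e\hat K_e$ converges in $L^1$ to a constant, whose integral over $t\in[0,1]$ is
\[
\sigma^2\int_0^1\Phi_t(AB)\,dt+(\eta-\sigma^2)\alpha\alpha'+\frac\kappa2\,\sigma^4\beta\beta' .
\]
As $\Phi_t=\Phi_t\circ\pi$, this is the term of index $x$ in $\Gamma(p,q)$. We conclude by summing over $x$ and using dominated convergence in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}, part 1]
The choice $\psi(s)=s$ gives $\esp[Z_N(p)Z_N(q)]\to\Gamma(p,q)$ for self-adjoint $p$, and by linearity for all $p$. Next let $p=p^*$, $\gamma=\Gamma(p,p)\ge0$ and $\chi_N(\lambda)=\esp\exp(\mathrm i\lambda Z_N(p))$. The choice $\psi(s)=\exp(\mathrm i\lambda s)$, $q=p$ gives
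\[
\chi_N'(\lambda)+\gamma\lambda\chi_N(\lambda)\longrightarrow0 .
\]
The left-hand side is bounded on compact sets uniformly in $N$, as $|\chi_N'|^2\le\esp Z_N(p)^2$. Multiplying by $\exp(\gamma\lambda^2/2)$ and integrating from $0$, we find $\chi_N(\lambda)\to\exp(-\gamma\lambda^2/2)$. Finally, every real linear combination of real and imaginary parts of the process is of the form $Z_N(p)$ with $p=p^*$. The Cram\'er--Wold theorem gives joint convergence.
\end{proof}

\subsection{Gradients of alternating products: proof of (i)}

The rest of the proof is algebraic. Freeness and (H5) are given by Theorem \ref{Th1}. From now on, tuples are only required to satisfy $\Phi(a_i)=0$. Since $\Phi=\Phi\circ\Delta$, this enlarges the spaces $E_n$, $n\ge2$.

By induction on $p$, the polynomial $\pi D_x(p;w)$ depends on $w$ only through $\pi w$. Hence $\pi D_x(\Delta(f);w)=\Phi(w)\nabla_xf$. If $m$ is a product of letters and brackets, differentiating one factor at a time gives the chain rule
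\begin{equation}\label{Chain}
\pi D_x(m;w)=D_x(\pi m;\pi w)+\sum_{m=u\Delta(f)v}\Phi(uvw)\,\nabla_xf,
\end{equation}
where the sum runs over the factors of $m$ that are brackets.

\begin{lemma}\label{Lem:Gradients}
Let $x\in\mbf a_\ell$ be a letter of $\mbf x$.
\begin{enumerate}
\item[(a)] If $a\in E_1$, then $\nabla_xa\in\mcal P_\ell$.
\item[(b)] Let $(a_1,\dots,a_n)$ be cyclically alternating, with $\Phi(a_i)=0$. Put $c_i=\pi a_i$ and $w_i=c_{i+1}\cdots c_{i+n-1}$, with indices modulo $n$. Then
\[
\nabla_x(a_1\cdots a_n)=\sum_{i:\,\ell_i=\ell}\ \sum_{c_i=uxv}v\,w_i\,u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V=\{a:\nabla_xa\in\mcal P_\ell\}$. Let $m$ be a product of letters of one family $\mbf a_{\ell'}$ and of brackets $\Delta(f)$ with $f\in V$. Then $\pi m\in\mcal P_{\ell'}$, so $D_x\pi m$ lies in $\mcal P_\ell$ (it is zero if $\ell'\ne\ell$). By \eqref{Chain}, $m\in V$. The minimality of $E_1$ gives $E_1\subset V$.

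(b) Each $c_i$ is a centered element of $\mcal P_{\ell_i}$, and the gradient is $\sum_i\pi D_x(a_i;w_i)$. Apply \eqref{Chain} to each monomial of $a_i$. In a coefficient $\Phi(uvw_i)=\Phi(\pi(uv)w_i)$, the factor $\pi(uv)$ lies in $\mcal P_{\ell_i}$, while $w_i$ is a non-empty reduced word that starts in another family. So these coefficients vanish, and $\sum_iD_x(c_i;w_i)$ remains.
\end{proof}

For ordinary polynomials $f,g$ in $(\mbf x,\mbf y)$, write $\langle f,g\rangle_t=\Phi_t(f\tilde g^*)$. Note that $\langle f,g\rangle_1=\Phi(fg^*)$.

\begin{lemma}\label{Lem:Free}
Let $u,v,u',v'\in\mcal P_\ell$. Let $w=c_1\cdots c_n$ and $w'=d_1\cdots d_m$, with $n\ge1$ and $m\ge0$, be reduced words for the algebras $\mcal P_{\ell'}$ that neither start nor end in the family $\ell$. Then
\[
\langle vwu,v'w'u'\rangle_t=\mathbf 1_{n=m}\,\langle u,u'\rangle_t\langle v,v'\rangle_t\prod_{k}\langle c_k,d_k\rangle_t .
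\]
\end{lemma}

\begin{proof}
By (F2), the algebras generated by the $\mbf a_{\ell'}\cup\tilde{\mbf a}_{\ell'}$ are free for $\Phi_t$. The left-hand side is $\Phi_t(g\,w\,h\,\tilde w'^*)$, where $g=\tilde v'^*v$ and $h=u\tilde u'^*$ lie in the algebra of index $\ell$. Split $g$ and $h$ into scalar and centered parts. A term with a centered part is a non-empty reduced word up to rotation, so its trace is zero. We are left with $\Phi_t(g)\Phi_t(h)\Phi_t(w\tilde w'^*)$, and (F3) concludes.
\end{proof}

Let $a\in E_n$ with $n\ge2$, and let $x\in\mbf a_\ell$. Lemma \ref{Lem:Gradients}(b) and Lemma \ref{Lem:Free} with $m=0$ show that
\begin{equation}\label{Perp}
\langle\nabla_xa,f\rangle_t=0\qquad\text{for all }f\in\mcal P_\ell .
\end{equation}
Taking $t=1$ and $f=1$ or $f=x$, we see that the last two terms of \eqref{Cov} vanish. Since $\nabla_x(b^*)=(\nabla_xb)^*$, we obtain for every $b\in\mcal A$
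\begin{equation}\label{Univ}
\Phi^{(2)}(a,b^*)=\int_0^1\sum_x\sigma_x^2\,\langle\nabla_xa,\nabla_xb\rangle_t\,dt .
\end{equation}
If $b\in E_1$, the integrand is zero by Lemma \ref{Lem:Gradients}(a) and \eqref{Perp}. If $b\in E_m$ with $m\ge2$ and $m\ne n$, it is zero by Lemma \ref{Lem:Free}, as the reduced words have lengths $n-1$ and $m-1$. The case $a\in E_1$ follows from $\Phi^{(2)}(a,b^*)=\overline{\Phi^{(2)}(b,a^*)}$. Finally, if $a\in\mcal P_\ell$ and $b\in\mcal P_{\ell'}$ with $\ell\ne\ell'$, then for each $x$ one of $\nabla_xa,\nabla_xb$ is zero, so \eqref{Cov} vanishes. This proves (i).

\subsection{Proof of (ii)}

For $c\in\mcal P_\ell$ and $d\in\mcal P_{\ell'}$, we claim that
\begin{equation}\label{Deriv}
\frac{\mathrm d}{\mathrm dt}\langle c,d\rangle_t=\sum_x\sigma_x^2\sum_{c=uxv}\ \sum_{d=u'xv'}\langle u,u'\rangle_t\langle v,v'\rangle_t .
\end{equation}
Both sides vanish if $c$ or $d$ is a polynomial in $\mbf y$. For monomials in $\mbf x$, apply (F1) to $c\tilde d^*$. Only the pairs joining a letter $x$ of $c$ to a letter $\tilde x$ of $\tilde d^*$ depend on $t$, and each has weight $t\sigma_x^2$. Differentiating selects one such pair, that is, a decomposition $c\tilde d^*=u\,x\,v\tilde v'^*\,\tilde x\,\tilde u'^*$. The other pairs form an arbitrary non-crossing pairing of $v\tilde v'^*$ and an arbitrary one of $u\tilde u'^*$. This gives \eqref{Deriv}.

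Let $a=a_1\cdots a_n$ and $b=b_1\cdots b_n$ be as in (ii), and put $h_{ij}(t)=\langle\pi a_i,\pi b_j\rangle_t$. By Lemma \ref{Lem:Gradients}(b), Lemma \ref{Lem:Free} and \eqref{Deriv}, the integrand of \eqref{Univ} equals
\[
\sum_{i,j=1}^nh_{ij}'(t)\prod_{k=1}^{n-1}h_{i+k,j+k}(t)=\frac{\mathrm d}{\mathrm dt}\sum_{k=0}^{n-1}\prod_{i=1}^nh_{i,i+k}(t).
\]
At $t=1$ we have $h_{ij}(1)=\Phi(a_ib_j^*)$. At $t=0$ every product vanishes. Indeed, since $n\ge2$, some $\pi a_i$ is a centered polynomial in $\mbf x$, and $\mbf x$ is free from $\tilde{\mbf x}\cup\mbf y$ for $\Phi_0$; so $h_{ij}(0)=0$ for this $i$ and all $j$. Integrating over $[0,1]$ proves (ii).

\subsection{Proof of (iii)}

For all $a,b\in\mcal A$, the chain rule \eqref{Chain} reads
\[
\nabla_x\big(\Delta(a)\Delta(b)\big)=\Phi(b)\nabla_xa+\Phi(a)\nabla_xb .
\]
By \eqref{Cov}, $\Phi^{(2)}(p,c)$ is a linear function of $(\nabla_xp)_{x\in\mbf x}$ for each $c\in\mcal A$. The Leibniz rule therefore holds on all of $\mcal A$, and the proof of Theorem \ref{Th2} is complete.\qed

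\end{document}
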